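\documentclass[11pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
{\theoremstyle{remark}\newtheorem{rem}{Remark}[section]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\bf Pure phases and staggered polarizations of the cyclic solid-on-solid model from an operator inversion relation}

\vspace{.8cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the cyclic SOS model on a large torus is a uniform mixture of $2(L-r)$ pure phases, for every crossing parameter $r/L$ with $L\ge 3$, every phase angle and every subcritical temperature. We compute the height distribution and the staggered polarization of each phase, and show that the ground-state form factors converge exponentially fast. The proofs rest on a norm estimate for the inversion relation and do not use Bethe Ansatz.
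\end{abstract}

\section{Introduction}

In \cite{LT13}, Levy-Bencheton and Terras obtained the spontaneous staggered polarizations of the cyclic solid-on-solid (CSOS) model \cite{KY,PS} as limits of matrix elements between Bethe states, starting from the determinant formulas of \cite{LT13a}. Our purpose is to turn their formula into a theorem about the Gibbs measures of the model, valid in the whole ordered regime, and to determine in the same way the full distribution of a height.

A configuration of the model is a function $s:\Z^2\to\Z$ which changes by $\pm1$ along each bond, taken modulo the global shift $s\mapsto s+L$. Its weight is a product of elliptic face weights. These depend on a crossing parameter $\eta=r/L$, a temperature-like parameter $\lambda$, a phase angle $\mu$ and an anisotropy $u$. The polarization is the mean height difference along a bond.

According to \cite{PS,PB}, the model has $2(L-r)$ phases, which correspond to as many leading eigenvalues of the transfer matrix. The polarizations were first derived in \cite{D90}, for $\eta=1/L$, from two conjectured identities. The computation of \cite{LT13}, modelled on \cite{IKMT}, is carried out for $0<\eta<1/2$, with corrections $O(N^{-\infty})$ in the width $N$. It takes for granted that certain Bethe states with condensing real roots exist and exhaust the leading eigenvectors, and it does not relate their matrix elements to an infinite-volume measure. Height probabilities were derived from corner transfer matrices in \cite{PS}, and in the framework of \cite{LT13} in \cite{LT14}. The closest rigorous result known to us is due to D'Alimonte \cite{DA}, who proved Baxter's polarization formula \cite{B73}, and the Gaussian law of the height, for the isotropic six-vertex model. His proof uses a coupling with the random-cluster model. He points out that, even in that case, the agreement between the matrix-element definition and the probabilistic definition of the polarization has not been established.

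We prove the following for all $\eta=r/L\in(0,1)$ with $L\ge3$, all $\lambda>0$, all real $\mu$ and all $u\in(0,1)$. The transfer matrix has exactly $2(L-r)$ leading eigenvalues, with a gap uniform in $N$. The torus measure converges to a uniform mixture of $2(L-r)$ distinct, exponentially mixing Gibbs measures. Their height distributions and polarizations are explicit, and the ground-state form factors converge to the Gibbs expectations with corrections $O(e^{-cN})$ (Theorem~\ref{th}). A limiting case shows that the two definitions of the polarization agree for the antiferroelectric six-vertex model at any anisotropy (Corollary~\ref{cor}). The expressions we find are those predicted by the works above; what is new is that they are proved, and in this range. We do not classify all Gibbs measures of the model.

Several of our tools are classical: inversion relations and the description of excitations by zeros of eigenvalues \cite{St,Pe,KZ}, fusion \cite{DJMO}, and the combination of imaginary periodicity with a low-temperature limit, which underlies the corner transfer matrix method \cite{Bbook,ABF}. Our last step borrows the idea of quantized transport \cite{TKNN,Th}. The two ingredients which we believe to be new are Propositions~\ref{p-inv} and~\ref{p-der}.

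Section~\ref{s2} introduces the transfer matrix and states the norm estimate. In Section~\ref{s3} we deduce from it the structure of the spectrum and construct the phases. In Section~\ref{s4} we derive and integrate a differential equation in the phase angle. The constants of integration are determined in Section~\ref{s5}, which contains the final formulas. Identities for theta functions and the proof of the norm estimate are given in two appendices.

\section{The transfer matrix and its inversion relation}\label{s2}

Let $0<r<L$ be coprime integers with $L\geq 3$, and let $\lambda>0$, $\mu\in\R$. We set $\eta=r/L$ and
\begin{equation}
\tau=\frac{i\pi\eta}{\lambda},\quad [u]=\theta_1(\eta u;\tau),\quad h(s)=\theta_4(\eta(s+\mu);\tau),\quad
w=\min\Big(1,\frac1\eta-1\Big),\quad D=2(L-r).
\end{equation}
Consider a face with heights $a,c$ at its upper left and lower right corners, and $b,d$ at its lower left and upper right corners. If adjacent heights differ by $\pm1$, its weight is
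\begin{equation}\label{W}
W(a,c;b,d|u)=\begin{cases}
[1-u]/[1] & a\neq c,\\[1mm]
\dfrac{[u]}{[1]}\dfrac{\sqrt{h(b)h(d)}}{h(a)} & b\neq d,\\[3mm]
h(a\pm u)/h(a) & a=c,\ b=d=a\pm1 ,
\end{cases}
\end{equation}
and otherwise it is zero. The weights \eqref{W} are positive for $0<u<1$.

\begin{rem}
These are the weights of \cite{PS}. Up to a gauge transformation and the convention for $u$, they are those of \cite{LT13} with global height shift $\frac{\tau}{2\eta}+\mu$. The conjugate parameters used there are
$\tilde\eta=i\lambda/\pi$, $\tilde\tau=\tilde\eta/\eta$, $\tilde q=e^{-2\lambda}$ and $\tilde p=e^{-2\lambda/\eta}$. The critical limit is $\lambda\to0$.
\end{rem}

A \emph{path} is a finite sequence of integers with steps $\pm1$. On the $\ell^2$ space of paths, let $X_j(u)$ be the operator which changes the $j$-th height from $b$ to $d$ with amplitude $W(s_{j-1},s_{j+1};b,d|u)$. It is equal to its transpose, and $X_j(0)=1$. We use the standard Yang--Baxter, unitarity and crossing relations \cite{ABF,PS}:
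\begin{align}
&X_j(u)X_{j+1}(u+v)X_j(v)=X_{j+1}(v)X_j(u+v)X_{j+1}(u),\label{YB}\\
&X_j(u)X_j(-u)=\rho(u),\qquad \rho(u)=[1-u][1+u]/[1]^2,\label{unit}\\
&W(a,c;b,d|u)=\Big(\frac{h(b)h(d)}{h(a)h(c)}\Big)^{1/2}\,W(b,d;a,c|1-u).\label{cross}
\end{align}
Formula \eqref{kappa} defines a function $\kappa$, independent of $\mu$, which is analytic and nonzero for $-w<\Re u<1+w$, positive for real $u$, and such that $\kappa(1-u)=\kappa(u)$ and $\kappa(u)\kappa(-u)=\rho(u)$. Thus $X_j(u)/\kappa(u)$ is unitary for imaginary $u$. The normalized weights $\overline W=W/\kappa$ satisfy
\begin{equation}\label{qp}
\overline W\big(a,c;b,d\,\big|\,u+\tfrac{i\pi}{\lambda}\big)
=-e^{\frac{i\pi\eta}{2}\{(a+\mu)^2+(c+\mu)^2-(b+\mu)^2-(d+\mu)^2\}}\;\overline W(a,c;b,d|u).
\end{equation}

Let $N$ be even, and let $\mathcal P_k$ be the set of paths $(s_0,\dots,s_N)$ with $s_N=s_0+kL$. The transfer matrix has kernel
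\begin{equation}\label{T}
T(u)(s',s)=\prod_{j=1}^N\overline W(s'_{j-1},s_j;s_{j-1},s'_j|u),\qquad s,s'\in\mathcal P_k .
\end{equation}
It acts on $\ell^2(\mathcal P_k)$, and on the finite-dimensional Hilbert spaces $\cH_{k,\varphi}$ of functions on $\mathcal P_k$ with $\psi(s+L)=e^{i\varphi}\psi(s)$. For a kernel of finite range which is periodic up to a phase, the norm on $\ell^2$ is the supremum over $\varphi$ of the norms on $\cH_{k,\varphi}$, by Fourier transform. We write $\cH_\varphi=\cH_{0,\varphi}$; the ground states of \cite{LT13} lie in $\cH_0$. The operator $T(0)$ is the translation by one site, and \eqref{YB}--\eqref{qp} give
\begin{equation}\label{Tprop}
\begin{gathered}
[T(u),T(v)]=0,\qquad T(u+\tfrac{i\pi}\lambda)=(-1)^{rk}\,T(u),\\
T(u)^t=T(1-u)\ \text{ on }\ell^2,\qquad T(u)^\dagger=T(1-\bar u).
\end{gathered}
\end{equation}

We shall also need pieces of rows. For an interval $I=[a,b]$ of $|I|=b-a$ faces and $\alpha,\beta=\pm1$, let $M_I^{\alpha\beta}(u)$ be the operator on paths indexed by $I$ whose kernel is the product \eqref{T} over $a<j\le b$, restricted to $s'_a-s_a=\alpha$ and $s'_b-s_b=\beta$. Let $\sM_I(u)$ be the $4\times4$ matrix with operator entries
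\begin{equation}
\sM_I(u)^{\alpha\alpha',\beta\beta'}=M_I^{\alpha'\beta'}(-u)^t\,M_I^{\alpha\beta}(u).
\end{equation}
Its kernel at a pair of paths $(s'',s)$ is a numerical $4\times 4$ matrix. These matrices multiply when intervals are concatenated, and the trace of $\sM_{[0,N]}(u)(s'',s)$ is the kernel of $T(1+u)T(u)$. A concatenation of kernels is a compression of a tensor product, so its norm is at most the product of the norms. Unitarity \eqref{unit}, applied face by face, gives
\begin{equation}\label{Me}
\sM_I(u)\,\mathsf e=\mathsf e,\qquad \mathsf e^{\beta\beta'}=\delta_{\beta\beta'} .
\end{equation}
This remains true if $\mu$ varies from face to face. We denote by $\sP$ the orthogonal projector of $\mathbb C^4$ onto $\mathsf e$.

\begin{prop}\label{p-inv}
For $|\Re u|\le w/2$,
\begin{equation}\label{inv}
\big\|T(u)T(1+u)-1\big\|\le 3\,\Big|\tan\frac{\pi u}{2w}\Big|^{N}.
\end{equation}
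Moreover the entries of $(1-\sP)\sM_I(u)$ have norm at most $C\,|\tan\frac{\pi u}{2w}|^{|I|}$, where $C$ depends only on $\eta$ and $\lambda$.
\end{prop}

The proof is in Appendix~\ref{appB}. Being an operator bound, \eqref{inv} constrains every eigenvalue, so that no question of completeness arises.

\section{Ground states and pure phases in the thermodynamic limit}\label{s3}

In this section, the constants $c,C>0$ and the lower bound on $N$ depend only on $\lambda$, on a positive lower bound for $1-\eta$, and on $u$ when $u\in(0,1)$ is fixed. In particular they are uniform in $\mu$, $\varphi$ and $L$.

\begin{prop}\label{p-gap}
For large $N$, each $\cH_{k,\varphi}$ carries an orthogonal projector $\Pi$ commuting with all $T(u)$, of rank $D$ if $k=0$ and of rank $0$ otherwise. The operator $\Omega=T(0)\Pi$ is self-adjoint, $\Omega^2=\Pi$, and for $0\le\Re u\le1$,
\begin{equation}\label{gap}
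\|T(u)\Pi-\Omega\|\le Ce^{-cN},\qquad \|T(u)(1-\Pi)\|\le \exp\big(Ce^{-cN}-c\sin(\pi\Re u)\big).
\end{equation}
For fixed $u\in(0,1)$ and $N/8\le M\le 2N$, the sum over $k$ of the trace norms of $T(u)^M(1-\Pi)$ is at most $CLe^{-cN}$.
\end{prop}

\begin{proof}
By \eqref{Tprop} the $T(u)$ have a common orthonormal eigenbasis. Each eigenvalue $\Lambda(u)$ is analytic, has periodic modulus, and satisfies $\Lambda(1-\bar u)=\overline{\Lambda(u)}$. Let $\beta_0<1$ be the maximum of $|\tan\frac{\pi u}{2w}|$ for $|\Re u|\le \frac w4$, $|\Im u|\le\frac{\pi}{2\lambda}$, and take $N$ such that $\delta=3\beta_0^N<1/2$. Then
\begin{equation}\label{invL}
|\Lambda(u)\Lambda(1+u)-1|\le\delta\qquad\text{for }|\Re u|\le w/4 .
\end{equation}
Consider the annulus $\{0\le\Re u\le 1\}/\frac{i\pi}{\lambda}\Z$. By \eqref{invL}, $\log|\Lambda|=O(\delta)$ on its boundary, and the zeros $z_1,\dots,z_{\mathsf n}$ of $\Lambda$ in it lie at distance at least $w/4$ from the boundary. The Green function $\mathcal G$ of the annulus dominates that of the strip, so
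\[
\mathcal G(u,z_i)\ge\frac12\log\Big(1+\frac{\sin(\pi\Re u)\sin(\pi\Re z_i)}{|\sin\frac\pi2(u-z_i)|^2}\Big)\ge c\sin(\pi\Re u),
\]
where we chose $|\Im(u-z_i)|\le\frac\pi{2\lambda}$. The maximum principle now gives
\begin{equation}\label{PJ}
\log|\Lambda(u)|=-\sum_{i=1}^{\mathsf n}\mathcal G(u,z_i)+O(\delta)\le C\delta-c\,\mathsf n\sin(\pi\Re u).
\end{equation}

Let $\Pi$ project onto the eigenvectors with $\mathsf n=0$. For these, $\log|\Lambda|=O(\delta)$ in the annulus, and by \eqref{invL} also for $-w/4\le\Re u\le1+w/4$. Hence $\Lambda'/\Lambda=O(\delta)$ for $0\le \Re u\le 1$. Since $\Lambda(1/2)$ is real, $\Lambda=\pm1+O(\delta)$ over a period. For $k=0$, $\Lambda(0)$ is an $N$-th root of unity, so it equals $\pm1$ when $N$ is large.

It remains to count the eigenvalues with given $\mathsf n$. By the argument principle and $\Lambda(1+it)=\overline{\Lambda(it)}$, the integers $\mathsf n$ are the eigenvalues of
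\[
\mathcal N=\frac i\pi\int_0^\pi T(i\theta/\lambda)^{-1}\,\partial_\theta T(i\theta/\lambda)\,d\theta .
\]
The number $\beta_0$ does not increase with $\lambda$. So, at fixed $N$, the matrix $\mathcal N$ is continuous and has integer spectrum as $\mu$ varies and $\lambda$ increases, and its multiplicities are constant. Choose $\mu$ such that $\eta(a+\mu)\notin\Z$ for all $a\in\Z$, and let $\lambda\to\infty$. By \eqref{lowT}, $T(i\theta/\lambda)\to T(0)e^{-i\theta E}$ and $\mathcal N\to E$. Here $E$ is the multiplication by $\sum_{j \bmod N} e(s_{j-1},s_j,s_{j+1})$, with
\begin{equation}\label{en}
e(a\mp1,a,a\pm1)=1-\eta,\qquad e(a,a\pm1,a)=\eta\pm\big(2\{\eta(a+\mu)\}-1\big),
\end{equation}
and $\{\cdot\}$ is the fractional part.

A monotone path has $E=N(1-\eta)>0$. Cut any other path, read cyclically, into maximal monotone runs, and share the energy of each turning point equally between its two runs. A run between heights $a<b$ contributes
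\[
b-a-1-\lfloor\eta(b-1+\mu)\rfloor+\lfloor\eta(a+1+\mu)\rfloor .
\]
This is at least $1$ if $b-a\ge2$. If $b=a+1$ it is $0$ or $1$, and it is $0$ for exactly $L-r$ values of $a$ modulo $L$. Hence $E=0$ for exactly $D$ paths modulo $L$, all alternating and with $k=0$. This gives the ranks, and \eqref{gap} follows.

Finally, a path modulo $L$ is determined by $s_0$, its first step, and the set of sites where it does not turn. If $E=\mathsf n$, this set is a union of at most $\mathsf n$ cyclic intervals. So there are at most $2LN^{2\mathsf n}$ eigenvalues with $\mathsf n$ zeros, all $k$ together. Summing the bound \eqref{PJ} for $|\Lambda|^M$ over them proves the last claim.
\end{proof}

We now fix $u\in(0,1)$. An \emph{observable} is a bounded function $f$ of finitely many heights. It is \emph{quasi-periodic} if $f(s+L)=e^{i\varphi}f(s)$ for some real $\varphi$, and \emph{periodic} if $\varphi=0$. A translation by $x\in\Z^2$ is \emph{even} if $x_1+x_2$ is even. Invariance and ergodicity refer to even translations.

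\begin{prop}\label{p-phases}
As the even integer $N$ tends to infinity, the CSOS measure on the $N\times N$ torus converges to
$\PP=\frac1D\sum_{\alpha=1}^D\PP_\alpha$,
where the $\PP_\alpha$ are ergodic, exponentially mixing Gibbs measures, possibly repeated. One has
\begin{equation}\label{tail}
\PP(|s_x-s_0|\ge k)\le Ce^{-ck}\qquad(x\in\Z^2).
\end{equation}
Each $\PP_\alpha$ lifts, uniquely up to a shift in $L\Z$, to an invariant ergodic measure on integer height functions, under which $s_0$ has an exponential moment. If $f_1,\dots,f_p$ are quasi-periodic, bounded by $1$, have periodic product, and are supported in horizontal strips at mutual distance at least $d$, then
\begin{equation}\label{fact}
\E\prod_{i=1}^pf_i=\frac1D\sum_{\alpha=1}^D\prod_{i=1}^p\E_\alpha f_i+O(p\,e^{-cd}),
\end{equation}
where $\E_\alpha$ refers to any fixed lift of $\PP_\alpha$. The same holds for vertical strips.
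\end{prop}

\begin{proof}
For $f$ supported in the rows $0,\dots,m$, let $f^\sharp$ be the operator obtained by inserting $f$ in the sum which defines the kernel of $T^m$. The weights being positive, $\|f^\sharp\|\le\|f\|_\infty(1+Ce^{-cN})^m$.

Take a torus of even size $N\times M$ with $N/2\le M\le 2N$. Its partition function is $\sum_k\tr_{\cH_{k,0}}T^M$. The configurations without winding contribute $\int_0^{2\pi}\tr_{\cH_\varphi}T^M\frac{d\varphi}{2\pi}$. By Proposition~\ref{p-gap}, both quantities are $D(1+O(e^{-cN}))$. For periodic $f$ and $m\le 3M/4$, the expectation of $f$ is likewise $D^{-1}\tr_{\cH_0}(\Pi\Omega^mf^\sharp)+O(e^{-cN}\|f\|_\infty)$, and the main term does not depend on $M$. The weights are symmetric under exchange of the axes. We can therefore pass from size $N\times N$ to $N\times(N+2)$, and then to $(N+2)\times(N+2)$, with summable errors. So the limit $\PP$ exists and is a Gibbs measure. For periodic $f$ supported in $[0,3N/4]^2$, we obtain, up to $O(e^{-cN}\|f\|_\infty)$,
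\begin{equation}\label{approx}
\E f\simeq\frac1D\tr_{\cH_0}(\Pi\Omega^mf^\sharp)\simeq\frac1D\sum_{s\,:\,0\le s_0<L}f(s)\prod_{\text{faces}}\overline W ,
\end{equation}
where the sum is over the integer height functions on the $N\times N$ torus.

Apply the first expression to $\prod f_i$, replace each power of $T$ between two strips by the same power of $\Omega$, and let $N\to\infty$. This costs $O(pe^{-cd})$. In the resulting trace, translating $f_i$ by $x$ conjugates $\Pi f_i^\sharp\Pi$ by $\Omega^{x_1+x_2}$, which has no effect if $x$ is even. We conclude:

\smallskip\noindent
$(*)$ \ $\E\prod f_i$ changes by $O(pe^{-cd})$ under arbitrary even translations of the individual $f_i$ which keep the strips in the same order and at distance at least $d$.
\smallskip

Let $\mathcal I$ be the invariant $\sigma$-field. Take for the $f_i$ even translates of one real periodic $f$, and average them over large, distant boxes. The mean ergodic theorem gives
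\[
\E\big[\E(f|\mathcal I)^p\big]=\lim_{N\to\infty}\frac1D\tr\,(\Pi\Omega^mf^\sharp\Pi)^p=\frac1D\sum_{i=1}^D\zeta_i^{\,p},
\]
where the $\zeta_i$ are subsequential limits of the eigenvalues of these bounded $D\times D$ matrices. Testing against the polynomial $\prod_i(x-\zeta_i)(x-\bar\zeta_i)$ shows that $\E(f|\mathcal I)$ takes its values among the $\zeta_i$. By interpolation, their probabilities lie in $\Z/D$. Generic linear combinations extend this to any finite family of observables. So $\mathcal I$ is atomic, with masses in $\Z/D$, which is the stated decomposition. The $\PP_\alpha$ are Gibbs measures because invariant events are almost surely tail events.

Next apply $(*)$ to $e^{-i\varphi s_0}$ and $e^{i\varphi s_{(0,m)}}$ and invert the Fourier transform. The probability that $s_{(0,m)}-s_0=k$ varies by $O(e^{-cd})$ over even $m\ge d$, and it vanishes for $m<|k|$. It is therefore $O(e^{-c|k|})$ for all $m$. The same holds horizontally, and \eqref{tail} follows.

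Let $\psi$ be a weak limit point in $L^2(\PP)$ of the averages of $s_0-s_x$ over the even sites $x$ of growing boxes. By \eqref{tail} and convexity, $\psi$ has an exponential moment. Also $s_0-\psi$ is invariant, since translating a box changes only a vanishing fraction of the terms. Under $\PP_\alpha$ it is thus constant modulo $L$, and the ergodic lifts correspond to the choices of this constant in $\R$. Now $(*)$ and the ergodic theorem for the lifts give \eqref{fact}.

Finally, use \eqref{fact} with $p=2$, after multiplying $f_1$ by an observable with values in $[0,1]$ which approximates in $L^1$ the indicator of an atom of $\mathcal I$. By invariance, this observable can be placed on the side of $f_1$. In the limit we obtain $|\E_\alpha f_1f_2-\E_\alpha f_1\E_\alpha f_2|\le CDe^{-cd}$ for periodic $f_1,f_2$, which is exponential mixing.
\end{proof}

We call the lifts \emph{phases}, and denote by $\cS$ their family, counted with multiplicity. The shift by $L$ acts freely on $\cS$, with $D$ orbits.

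\section{The form factors and their dependence on the phase angle}\label{s4}

In this section $\eta$ is fixed, and all estimates are uniform in $\mu$ and $\varphi$. A quasi-periodic function $f$ of one row acts by multiplication between the spaces $\cH_\varphi$. Its ground-state form factors are the entries of the $D\times D$ matrix $\widehat f=\Pi f\Pi$. With $n=N/2$, we introduce
\begin{equation}
\begin{gathered}
H(x)=e^{\lambda\eta x^2}\theta_4(\eta x;\tau),\qquad \ell(s)=\frac{H'}{H}(s+\mu)=\frac{h'}{h}(s)+2\lambda\eta(s+\mu),\\
\Delta=s_0-s_n,\qquad G=\ell(s_0)-\ell(s_n),\qquad v_\alpha=\E_\alpha\,\ell(s_{(1,0)}).
\end{gathered}
\end{equation}
The functions $\Delta$ and $G$ are periodic.

\begin{prop}\label{p-tr}
Let $f_1,\dots,f_p$ be fixed quasi-periodic observables of one row, with periodic product. Then, for some $c>0$ depending on $p$,
\begin{equation}\label{tr}
\tr_{\cH_0}(\widehat f_p\cdots\widehat f_1)=\sum_{\alpha=1}^D\prod_{i=1}^p\E_\alpha f_i+O(e^{-cN}).
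\end{equation}
If $n$ is odd, the formula remains true when one $f_i$ is replaced by $f_iG$ on the left and by $f_i\,(\ell(s_0)-v_\alpha)$ on the right.
\end{prop}

\begin{proof}
Replace the inner projectors by $T^d$ with $d=2\lfloor N/4p\rfloor$, and use \eqref{approx} and \eqref{fact}. This proves \eqref{tr}.

Suppose that one $f_i$ carries an additional quasi-periodic factor $g(s_n)$, the total product being periodic. By the vertical version of \eqref{fact}, we may move $g$ above all the $f_i$ by an even vertical translation, at a cost $O(e^{-cN})$. It then contributes a separate factor $\E_\alpha g(s_{(1,0)})$. This covers the terms $h'/h$ in $G$. For the linear term, write $\Delta=\sum_{|k|\le n}k\int_0^{2\pi}e^{i\varphi(s_0-s_n-k)}\frac{d\varphi}{2\pi}$. The errors add up to $O(N^2e^{-cN})$, and the exponential moment removes the restriction $|k|\le n$ from the main term.
\end{proof}

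We denote $\partial_\mu$ by a dot. The next result says that a change of phase angle in the whole lattice acts on a function of $s_0$ through two heights only.

\begin{prop}\label{p-der}
Let $f=f(s_0)$ be quasi-periodic, independent of $\mu$ and bounded by $1$. As $N\to\infty$ with $n$ odd,
\begin{equation}
\Pi\,(\partial_\mu\widehat f\,)\,\Pi=\widehat{fG}+O(N^{-1/2}).
\end{equation}
\end{prop}

\begin{proof}
Let $m$ be an odd integer nearest to $\sqrt N$, and write $\approx$ for equality up to $O(e^{-c\sqrt N})$ in norm. Let $T_\nu(u)$ be the transfer matrix with $\mu$ replaced by $\mu+\nu$ in the faces $1,\dots,n$, and set
\[
Q(u)=\partial_\nu T_\nu(u)^m\big|_{\nu=0},\qquad
Q_x=\frac\lambda\pi\int_{-\pi/2\lambda}^{\pi/2\lambda}Q(x+it)\,dt,\qquad
\mathcal F(Z)=\Omega fZ\Pi+\Pi Z^\dagger f\Omega .
\]
We show that $\mathcal F(Q_0)\approx0$, we relate $Q_0$ to $Q_{1/2}$, and we relate $Q_{1/2}$ to $\dot\Omega$. Throughout, $|\Im u|\le\frac\pi{2\lambda}$.

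For imaginary $u$, $T_\nu(u)$ is a sum of two compressions of a product of $N$ unitary face operators. Its first two derivatives in $\mu$ and $\nu$ are therefore $O(N^2)$. For $\nu=0$ the bound on the $\mu$-derivatives extends to $0\le\Re u\le1$, by \eqref{Tprop} and the maximum principle. It also holds for $\Pi$, which is a Riesz projector of $T(1/2)$ for a fixed contour. Hence the relations $\approx$ below can be differentiated once, by the inequality $\|F'\|_\infty^2\le4\|F\|_\infty\|F''\|_\infty$ on $\R$.

\smallskip
\emph{Step 1: imaginary $u$.} We prove a propagation bound of the type of \cite{LR}. Let $A$ be an operator on paths indexed by $[a,N]$ which commutes with $s_a$ and $s_N$. Let $l=\lfloor (n-1)/m\rfloor$ and suppose that $a-l\ge n$. The kernel of $T_\nu^\dagger AT_\nu$ is the trace of
\[
\sM_{[0,a-l]}\;\sM_{[a-l,a]}\;\sM_{[a,N]}[A],\qquad
\sM[A]^{\alpha\alpha',\beta\beta'}=(M^{\alpha'\beta'})^\dagger AM^{\alpha\beta}.
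\]
Only the first factor depends on $\nu$, and each $M^{\alpha\beta}$ is a contraction. By Proposition~\ref{p-inv}, we can insert $\sP$ in front of the second factor at a cost $O(\beta_0^{\,l}\|A\|)$. The first factor then disappears, by \eqref{Me}. Thus
\[
T_\nu^\dagger AT_\nu=A'+O(\beta_0^{\,l}\|A\|),\qquad
A'=\frac12\sum_{\alpha,\beta}\big(M^{\alpha\beta}_{[a-l,N]}\big)^\dagger A\,M^{\alpha\beta}_{[a-l,N]} .
\]
The operator $A'$ is of the same kind as $A$, on the interval $[a-l,N]$. It does not depend on $\nu$, and $\|A'\|\le\|A\|$ by \eqref{Me}. The case $A=1$ shows that $\|T_\nu\|^m$ is bounded. Starting from $A=f(s_N)$, $a=N-1$, and iterating $m$ times, we find that $(T_\nu^\dagger)^mfT_\nu^m$ is $\approx$ an operator independent of $\nu$. We differentiate at $\nu=0$, multiply by $\Pi$ on both sides, and use $T^m\Pi\approx\Omega$. This gives $\mathcal F(Q(u))\approx0$, and so
\begin{equation}\label{st1}
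\mathcal F(Q_0)\approx0 .
\end{equation}

\emph{Step 2: quasi-periodicity.} By \eqref{qp},
$T_\nu(u+\frac{i\pi}\lambda)=e^{i\pi\eta\nu\Delta}\,T_\nu(u)\,e^{-i\pi\eta\nu\Delta}$.
Hence $Q(u+\frac{i\pi}\lambda)-Q(u)=i\pi\eta[\Delta,T(u)^m]$. Since $Q$ is analytic, this means that $\partial_xQ_x=\lambda\eta[\Delta,T(x-\frac{i\pi}{2\lambda})^m]$. Integrating over $0\le x\le1/2$ and using \eqref{gap},
\begin{equation}\label{st2}
Q_{1/2}=Q_0+\lambda\eta\big[\Delta,\tfrac12\Omega+R\big],\qquad \|R\|=O(1/m).
\end{equation}

\emph{Step 3: the other half of the row.} Let $\vartheta$ be the reflection $s_j\mapsto s_{N-j}$. By \eqref{cross}, the transfer matrix with $\mu$ replaced by $\mu+\nu$ in the faces $n+1,\dots,N$ is
\[
g_\nu\,\vartheta\, T_\nu(1-u)\,\vartheta\,g_\nu^{-1},\qquad
g_\nu=\Big(\frac{h(s_0+\nu)\,h(s_n)}{h(s_0)\,h(s_n+\nu)}\Big)^{1/2}.
\]
In particular $\vartheta$ commutes with $T(1/2)$, hence with $\Pi$ and $\Omega$. It also commutes with $f$ and $\Delta$. Adding the contributions of the two halves,
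\[
\partial_\mu T(u)^m=Q(u)+\vartheta Q(1-u)\vartheta+\big[\tfrac12G-\lambda\eta\Delta,\;T(u)^m\big].
\]
We average this over $\Re u=1/2$, where $T^m\approx\Omega$. With \eqref{st2} we get
\begin{equation}\label{st3}
\dot\Omega\approx Q_0+\vartheta Q_0\vartheta+\tfrac12[G,\Omega]+\lambda\eta[\Delta,R+\vartheta R\vartheta].
\end{equation}

\emph{Step 4: conclusion.} The norm of $\Delta\Pi$ is bounded. Indeed, by Proposition~\ref{p-gap}, positivity of the weights, \eqref{approx} and \eqref{tail},
\[
\tr_{\cH_\varphi}(\Delta^2\Pi)\le\tr_{\cH_0}\big(\Delta^2T(\tfrac12)^N\big)+o(1)=D\,\E(s_0-s_{(n,0)})^2+o(1)=O(1).
\]
Apply $\mathcal F$ to \eqref{st3}. The first two terms are negligible by \eqref{st1}. The last one gives $O(1/m)$, since $\Delta$ commutes with $f$. Using $\dot\Omega=\dot\Pi\,T(0)$ and conjugating by $\Omega$, we are left with
\[
\Pi(f\dot\Pi+\dot\Pi f)\Pi=\widehat{fG}-\tfrac12\big(\widehat f\;\Omega G\Omega+\Omega G\Omega\,\widehat f\,\big)+O(1/m).
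\]
The left side is $\Pi(\partial_\mu\widehat f)\Pi$. The translation $T(0)^n$ changes the sign of $G$, and $n$ is odd, so $\Omega G\Omega=-\widehat G$. For $f=1$ the left side vanishes, whence $\widehat G=O(1/m)$. The general case follows.
\end{proof}

Let $P_\alpha(s)=\PP_\alpha(s_0=s)$ be the law of the height at the origin in the phase $\alpha\in\cS$.

\begin{prop}\label{p-flow}
There is a family $\cC$ of nonnegative sequences $\gamma$ on $\Z$, each defined up to a factor and independent of $\mu$, such that for every $\mu$ the laws $P_\alpha$, $\alpha\in\cS$, are, with multiplicity,
\begin{equation}\label{flow}
\frac{\gamma(s)H(s+\mu)}{Z_\gamma(\mu)},\qquad Z_\gamma(\mu)=\sum_{s\in\Z}\gamma(s)H(s+\mu),\qquad\gamma\in\cC .
\end{equation}
If $\cC$ has no repetition, then $\E_\alpha\ell(s_0)=\E_\alpha\ell(s_{(1,0)})$ in every phase.
\end{prop}

\begin{proof}
Take $f_i=\sum_k e^{ik\varphi_i}\mathbf 1(s_0=a_i+kL)$ with $\sum_i\varphi_i=0$. By Propositions~\ref{p-tr} and~\ref{p-der}, the left side of \eqref{tr} and its $\mu$-derivative converge uniformly along odd $n$. Integration over the $\varphi_i$ turns the right side into $\sum_{\alpha\in\cS}\prod_iP_\alpha(a_i)$. Therefore
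\begin{equation}\label{cont}
\frac{d}{d\mu}\sum_{\alpha\in\cS}F(P_\alpha)=\sum_{\alpha\in\cS}\sum_a\frac{\partial F}{\partial P(a)}(P_\alpha)\,\big(\ell(a)-v_\alpha\big)P_\alpha(a)
\end{equation}
for every polynomial $F$ in finitely many coordinates $P(a)$ with $F(0)=0$, and both sides are continuous. The sums $\sum_\alpha P_\alpha(a)(1+|\ell(a)-v_\alpha|)$ are bounded uniformly in $\mu$. So \eqref{cont} extends, by polynomial approximation, to all such $F$ of class $C^1$.

Let $P$ be a law of multiplicity $k$ at $\mu_0$. Only finitely many laws give mass more than $1/2$ to a given finite set, so finitely many coordinates separate $P$ from the other laws and from $0$. Taking bump functions for $F$, we see that for $\mu$ near $\mu_0$ exactly $k$ laws are near $P$, and that they tend to $P$ as $\mu\to\mu_0$. The number of distinct laws modulo the shift by $L$ is thus lower semicontinuous, and it is at most $D$. Let $\mathcal O$ be the nonempty open set where it is maximal.

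On $\mathcal O$ no law splits. Taking for $F$ a bump function times $P(a)$ gives
\[
\dot P(a)=(\ell(a)-\bar v)P(a),
\]
where $\bar v$ is the mean of $v_\alpha$ over the phases with law $P$. This proves \eqref{flow} on each component of $\mathcal O$. By continuity, \eqref{flow} persists at a finite endpoint of a component. Non-proportional sequences still give distinct laws there, so the endpoint belongs to $\mathcal O$. Hence $\mathcal O=\R$.

By \eqref{H}, $Z_\gamma$ is an everywhere convergent series of exponentials of $\mu$ with positive coefficients. It is thus analytic and can be differentiated term by term. In the absence of repetitions, $v_\alpha=\bar v=\dot Z_\gamma/Z_\gamma=\E_\alpha\ell(s_0)$.
\end{proof}

\section{Height probabilities and staggered polarizations of the CSOS model}\label{s5}

We can now state the main result. We write $\sigma^z_j=s_{(j,0)}-s_{(j-1,0)}$.

\begin{theorem}\label{th}
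Let $0<r<L$ be coprime, $L\ge3$, $\lambda>0$, $\mu\in\R$ and $0<u<1$.

\emph{(i)} The $2(L-r)$ Gibbs measures of Proposition~\ref{p-phases} are distinct. They have lifts labelled by $\epsilon\in\{0,1\}$ and $\mathsf t\in\{0,\dots,L-r-1\}$, in which $s_x\equiv\mathsf t+\epsilon+x_1+x_2\pmod 2$ and, for $s$ of this parity,
\begin{equation}\label{LHP}
\PP_{\epsilon,\mathsf t}(s_x=s)=\frac{2\,e^{-\lambda(s-\mathsf t)^2}\;\theta_2\big(\tilde\eta(s+\mu);\tilde\tau\big)}{\theta_2(0;\eta\tilde\tau)\;\theta_2\big(\tilde\eta(\mathsf t+\mu);(1-\eta)\tilde\tau\big)} .
\end{equation}

\emph{(ii)} With $y=\mathsf t+\mu$, their staggered polarizations are
\begin{equation}\label{pol}
\E_{\epsilon,\mathsf t}\,\sigma_j^z=(-1)^{j-1+\epsilon}\prod_{k=1}^\infty\frac{(1-\tilde q^k)^2\,(1-\tilde p^k\tilde q^{-k-y})}{(1+\tilde q^k)^2\,(1+\tilde p^k\tilde q^{-k-y})}\ \prod_{k=0}^\infty\frac{1-\tilde p^k\tilde q^{-k+y}}{1+\tilde p^k\tilde q^{-k+y}} .
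\end{equation}

\emph{(iii)} For large even $N$, the span of the $2(L-r)$ leading eigenvectors of the transfer matrix has an orthonormal basis $\phi^{(\epsilon,\mathsf t)}$ such that, for some $c>0$ and every periodic observable $f$ of one row,
\begin{equation}
\langle\phi^{(\epsilon,\mathsf t)}|\,f\,|\phi^{(\epsilon',\mathsf t')}\rangle=\delta_{\epsilon\epsilon'}\,\delta_{\mathsf t\mathsf t'}\;\E_{\epsilon,\mathsf t}f+O(e^{-cN}).
\end{equation}
\end{theorem}

\begin{proof}
We have to identify the family $\cC$.

\smallskip
\emph{Step 1: symmetries.} The weights are unchanged by $(s,\mu)\mapsto(s+1,\mu-1)$ and by $\mu\mapsto\mu+1/\eta$. In view of \eqref{H}, $\cC$ is therefore invariant under
\[
(A\gamma)(s)=\gamma(s-1),\qquad (B\gamma)(s)=e^{2\lambda s}\gamma(s).
\]
These maps commute up to a factor, so they define an action of $\Z^2$. The shift of the heights by $L$ acts as $S=A^LB^{-r}$. Split $\cC$ into orbits $\cC_i$, repeated according to multiplicity. As $S$ acts freely with finite quotient, the stabilizer of $\cC_i$ has rank one. Choose its generator $A^{a_i}B^{-b_i}$ with $d_i=Lb_i-ra_i>0$. Then $\cC_i/S$ has $d_i$ elements, so that
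\begin{equation}\label{dioph}
L\sum_ib_i-r\sum_ia_i=2(L-r).
\end{equation}
Let $\mathsf m(\gamma)$ be the mean of the law \eqref{flow} at $\mu=0$. On $\cC_i$ we have $B^{d_i}=S^{a_i}$, hence $\mathsf m(B^{d_i}\gamma)-\mathsf m(\gamma)=La_i$. Summing this over $\cC_i/S$, which $B$ permutes, and dividing by $d_i$,
\begin{equation}\label{pump}
\sum_{\gamma\in\cC_i/S}\big(\mathsf m(B\gamma)-\mathsf m(\gamma)\big)=La_i .
\end{equation}

The map $B$ does not decrease the mean, so $a_i\ge0$. The parity of $s_0$ is constant in each phase, so $a_i$ is even. If $a_i=0$, then $B^{b_i}\gamma\propto\gamma$ forces $\gamma$ to be supported at one point, and all even sites have the same height almost surely. This contradicts the Gibbs property, since one may raise $s_0$ by $2$ and adjust its four neighbours. Thus $a_i\ge2$.

\smallskip
\emph{Step 2: varying $\eta$.} The mean of the law \eqref{flow} at $\mu=1/\eta$ is $\mathsf m(B\gamma)$, and its $\mu$-derivative is the covariance of $s$ and $\ell(s)$. Put $\Gamma_d=(s_0-s_x)(\ell(s_0)-\ell(s_x))$, with $x=(0,d)$ and $d$ even. From \eqref{fact}, Fourier inversion in $s_0-s_x$, and \eqref{tail},
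\[
\E\,\Gamma_d=\frac2D\sum_{\alpha=1}^D\operatorname{Cov}_\alpha\big(s_0,\ell(s_0)\big)+O(e^{-cd}).
\]
Let $\omega_d(\mu,\eta)$ be the sum of $\Gamma_d\prod\overline W$ over the integer height functions on the $4d\times4d$ torus with $s_0=0$. This finite sum is defined and continuous for all real $\mu$ and all real $\eta\in(0,1)$, and has period $1/\eta$ in $\mu$. By \eqref{approx}, $\E\,\Gamma_d=D^{-1}\sum_{a=0}^{L-1}\omega_d(\mu+a,\eta)+O(e^{-cd})$. Hence \eqref{pump} gives
\begin{equation}
\sum_ia_i=\frac12\int_0^{1/\eta}\omega_d(\mu,\eta)\,d\mu+O(e^{-cd}).
\end{equation}
The error comes only from the estimates of Section~\ref{s3}. At fixed $\lambda$ and $u$, it is therefore uniform over the rational $\eta\ne1/2$ in a compact subinterval of $(0,1)$. So the integer $\sum_ia_i$ extends to a continuous function of $\eta\in(0,1)$, and it is constant. By \eqref{dioph}, this constant is congruent to $2$ modulo every $L\ge3$. It equals $2$.

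There is consequently a single orbit, without repetition, and $a_1=b_1=2$. The relation $A^2\gamma\propto B^2\gamma$ shows that, for some real $t_0$, $\cC$ consists of the sequences
\[
\gamma_{t,\iota}(s)=e^{-\lambda(s-t)^2}\,\mathbf 1(s\equiv\iota \bmod 2),\qquad t\in t_0+\Z,\quad\iota\in\{0,1\}.
\]
In particular the measures $\PP_\alpha$ are distinct.

\smallskip
\emph{Step 3: the two sublattices.} Let $\Theta(z)=\sum_{s\in2\Z}e^{-\lambda(s-z)^2}$. By \eqref{H}, up to a constant factor,
\begin{equation}\label{Z}
Z_{t,\iota}(\mu)=\sum_{k\in\Z+\frac12}e^{2\lambda k(t+\mu)-\lambda k^2(1-\eta)/\eta}\;\Theta(t+k+\iota).
\end{equation}
The translation by $(1,0)$ maps the phase $(t,0)$ to a phase $(t',1)$, where $t'$ could depend on $\mu$. By the last statement of Proposition~\ref{p-flow},
\begin{equation}\label{ZZ}
\partial_\mu\log Z_{t,0}(\mu)=\partial_\mu\log Z_{t',1}(\mu).
\end{equation}
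Some value of $t'$ occurs for uncountably many $\mu$. For this value, $Z_{t,0}/Z_{t',1}$ is constant by analyticity. Thus $e^{2\lambda k(t-t')}\Theta(t+k)/\Theta(t'+k+1)$ does not depend on $k$. Comparing $k$ with $k+2$ gives $t'=t$. Comparing $k$ with $k+1$ then gives $\Theta(t+\frac12)=\Theta(t-\frac12)$, so that $t\in\Z$ by \eqref{zero}.

For integer $t$, the factor $\Theta$ in \eqref{Z} is the constant $\frac12\theta_2(0;\eta\tilde\tau)$. All $Z_{t,\iota}$ are then one and the same strictly log-convex function of $t+\mu$, and \eqref{ZZ} forces $t'=t$ for every $\mu$. Since $S$ increases $t$ by $L-r$, this proves (i).

\smallskip
\emph{Step 4: the polarization.} Formula \eqref{LHP} says that $s_x$ has the law of $\mathsf t+l+k$, where $(l,k)\in(\Z+\frac12)^2$ has weight proportional to
\[
\big(1+(-1)^{\epsilon+x_1+x_2+l+k}\big)\;e^{-\lambda l^2}\;e^{2\lambda ky-\lambda k^2(1-\eta)/\eta}.
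\]
Denote by $\langle\cdot\rangle$ the average with the last two factors only. As $\langle(-1)^{l-1/2}\rangle=0$,
\[
\E_{\epsilon,\mathsf t}\,s_x=\mathsf t+\langle k\rangle-(-1)^{\epsilon+x_1+x_2}\,\big\langle l(-1)^{l-1/2}\big\rangle\,\big\langle(-1)^{k-1/2}\big\rangle .
\]
Subtracting the values at two neighbouring sites and using \eqref{triple}, we obtain (ii).

\smallskip
\emph{Step 5: the polarized basis.} In each phase the average height along a row is almost surely constant, by mixing. The restriction of $\PP_\alpha$ to a row therefore determines $P_\alpha$ up to a shift in $L\Z$, and so these $D$ restrictions are distinct. Choose a real periodic observable $g$ of one row with $D$ distinct means $\E_\alpha g$. By \eqref{tr} for $p\le D$, the eigenvalues of the Hermitian matrix $\widehat g$ are $\E_\alpha g+O(e^{-cN})$. Let $\phi^{\alpha}$ be its normalized eigenvectors. The projectors onto them are Lagrange polynomials in $\widehat g$ with bounded coefficients, so \eqref{tr} gives $\langle\phi^\alpha|f|\phi^\alpha\rangle=\E_\alpha f+O(e^{-cN})$. For real $f$, \eqref{tr} also gives
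\[
\sum_{\alpha\ne\beta}|\langle\phi^\alpha|f|\phi^\beta\rangle|^2=\tr\widehat f^{\,2}-\sum_\alpha\langle\phi^\alpha|f|\phi^\alpha\rangle^2=O(e^{-cN}).
\]
This proves (iii).
\end{proof}

\begin{rem}
At $\mu=0$, \eqref{pol} is the final product formula of \cite{LT13}. By \eqref{gap}, every eigenvector whose eigenvalue is asymptotically degenerate in modulus with the largest one lies in the space described in (iii). The expression \eqref{LHP} has the form given by corner transfer matrices for the unrestricted SOS model, see \cite{LP}. The probabilities of the heights modulo $L$ follow by summation over $s+L\Z$.
\end{rem}

The uniformity of Section~\ref{s3} in $L$ also gives access to the six-vertex model.

\begin{cor}\label{cor}
Consider the six-vertex model with weights $\sinh\lambda(1-u)$, $\sinh\lambda u$, $\sinh\lambda$, where $\lambda>0$ and $0<u<1$. Its measure on the even $N\times N$ torus converges to an equal mixture of two exponentially mixing Gibbs measures, in which $\sigma_1^z$ has means $\pm\mathbf s$, with $\mathbf s=\prod_{k\ge1}\tanh^2(k\lambda)$. For large even $N$, the two leading normalized eigenvectors $\psi_\pm$ of the transfer matrix satisfy
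\begin{equation}
|\langle\psi_+|\sigma_j^z|\psi_-\rangle|=\mathbf s+O(e^{-cN}).
\end{equation}
\end{cor}

\begin{proof}
Up to normalization, these weights are the limit of \eqref{W} as $\eta\to0$ with $\eta\mu=1/2$, namely $[u]=\sinh\lambda u$ and $h=1$. Relations \eqref{YB}--\eqref{qp} pass to this limit, and \eqref{lowT} holds with $\eta=0$ and $\{\eta(a+\mu)\}=1/2$. The proofs of Propositions~\ref{p-inv}, \ref{p-gap}, \ref{p-phases} and of \eqref{tr} thus apply with $w=1$, $L=1$, $r=0$, $D=2$.

Since $\sum_j\sigma_j^z=0$ on $\cH_0$, the matrix $\widehat{\sigma^z_1}$ anticommutes with $\Omega$, and so it is traceless. By \eqref{tr} the two means are opposite, say $\pm\mathbf s'$ with $\mathbf s'\ge0$.

Let $f_d$ be the product of $\sigma_1^z$ and of its translate by $(0,d)$, with $d$ even. By \eqref{fact}, the mean of the squared polarization over the phases differs by $O(e^{-cd})$ from the last expression in \eqref{approx}, taken with $f=f_d$ and $N=4d$. This is true for the six-vertex model, and uniformly in $L$ for the CSOS model with $\eta=1/L$, $\mu=0$. Let $L\to\infty$ at fixed $d$. The CSOS weights remain bounded. When $s_0$ is far from $L\Z$, they approach by \eqref{H} the six-vertex weights, times a factor $e^{\xi(a+c-b-d)}$ in the corner heights, where $\xi$ is the same for all faces. These factors cancel on the torus, so the CSOS expression tends to the six-vertex one. On the other hand, the mean over $\mathsf t$ of the square of \eqref{pol} tends to $\mathbf s^2$. Letting $d\to\infty$, we find $\mathbf s'=\mathbf s$.

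Now \eqref{tr} gives $\tr(\widehat{\sigma^z_1})^2=2\mathbf s^2+O(e^{-cN})$. Hence $\widehat{\sigma^z_1}\neq0$, the operator $\Omega$ has both eigenvalues $\pm1$, with eigenvectors $\psi_\pm$, and $\widehat{\sigma^z_1}$ is off-diagonal in this basis. The claim follows for $j=1$, and for all $j$ by translation.
\end{proof}

\appendix

\section{Theta functions and normalization of the weights}

We use the functions $\theta_i(z;\tau)$ with quasi-periods $1$ and $\tau$; for instance $\theta_2(z;\tau)=\sum_{k\in\Z+1/2}e^{i\pi\tau k^2+2i\pi kz}$. Both $\theta_1$ and $\theta_4$ are multiplied by $-e^{-i\pi\tau-2i\pi z}$ under $z\mapsto z+\tau$. Jacobi's imaginary transformation gives, up to constant factors,
\begin{align}
&[u]\propto e^{-\lambda\eta u^2}\sinh(\lambda u)\prod_{k\ge1}(1-\tilde p^k\tilde q^{u})(1-\tilde p^k\tilde q^{-u}),\label{br}\\
&H(x)\propto\theta_2(\tilde\eta x;\tilde\tau)=\sum_{k\in\Z+\frac12}e^{2\lambda kx-\lambda k^2/\eta},
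\qquad H(x+\tfrac1\eta)=e^{2\lambda x+\lambda/\eta}H(x).\label{H}
\end{align}
The function $\kappa$ is the usual partition function per face \cite{Bbook}:
\begin{equation}\label{kappa}
\log\kappa(u)=\lambda\eta\,u(1-u)+\sum_{k\ge1}\frac{(\tilde q^k+\tilde p^k\tilde q^{-k})(1-\tilde q^{ku})(1-\tilde q^{k(1-u)})}{k\,(1-\tilde p^k)(1+\tilde q^k)} .
\end{equation}
The series converges for $-w<\Re u<1+w$. The identity $\kappa(u)\kappa(-u)=\rho(u)$ follows by expanding the logarithm of \eqref{br}. Under $u\mapsto u+i\pi/\lambda$, $\kappa$ is multiplied by $e^{-i\pi\tau-2i\pi\eta u+i\pi\eta}$, which gives \eqref{qp}.

Suppose that $\eta(a+\mu)\notin\Z$ for all integers $a$. As $\lambda\to\infty$, for every allowed face,
\begin{equation}\label{lowT}
\overline W(a,c;b,d\,|\,i\theta/\lambda)\longrightarrow\delta_{bd}\,e^{-i\theta\,e(a,b,c)}\qquad\text{in }C^1([0,\pi]),
\end{equation}
with $e$ given by \eqref{en}. Indeed $\kappa\to e^{i\eta\theta}$ and $[1-u]/[1]\to e^{i(2\eta-1)\theta}$. A single term dominates in \eqref{H}, so that $h(a\pm u)/h(a)\to e^{\mp i\theta(2\{\eta(a+\mu)\}-1)}$. The remaining weight is a factor independent of $\theta$ times $e^{-i\eta\theta}\sin\theta+o(1)$. This factor tends to zero by unitarity, because the diagonal entries tend to modulus one.

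Poisson summation gives
\begin{equation}\label{zero}
\Theta(t+\tfrac12)-\Theta(t-\tfrac12)\propto\theta_1(t;i\pi/\lambda),
\end{equation}
whose real zeros are the integers. Finally, in the notation of Step~4 of Section~\ref{s5}, the triple product identity gives
\begin{equation}\label{triple}
\begin{aligned}
2\big\langle l(-1)^{l-1/2}\big\rangle&=\prod_{j\ge1}\frac{(1-\tilde q^j)^2}{(1+\tilde q^j)^2},\\
\big\langle(-1)^{k-1/2}\big\rangle&=\prod_{j\ge1}\frac{1-\tilde p^j\tilde q^{-j-y}}{1+\tilde p^j\tilde q^{-j-y}}\ \prod_{j\ge0}\frac{1-\tilde p^j\tilde q^{-j+y}}{1+\tilde p^j\tilde q^{-j+y}} .
\end{aligned}
\end{equation}

\section{A norm estimate for the fused rows}\label{appB}

We prove Proposition~\ref{p-inv}, working on $\ell^2$ spaces. Suppose first that $\eta<1/2$, so that $w=1$, and let $I=[0,l]$. On paths with $l+2$ steps, set
\[
F_j=\frac{X_j(1+u)X_{j+1}(u)}{\rho(u)},\qquad U=F_l\cdots F_1,\qquad S_j=X_j(-1).
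\]
By \eqref{cross}, the kernel of $\sM_I(u)^{\alpha\alpha',\beta\beta'}$ at $(s'',s)$ is
\begin{equation}\label{MU}
\Big(\frac{h(s''_0)\,h(s'_l)}{h(s'_0)\,h(s''_l)}\Big)^{1/2}\,
\langle s''_0,\dots,s''_l,s'_l,s_l|\,U\,|s''_0,s'_0,s_0,\dots,s_l\rangle,
\end{equation}
where $s'_0=s_0+\alpha=s''_0+\alpha'$ and $s'_l=s_l+\beta=s''_l+\beta'$. It is zero if these conditions are incompatible.

The operator $S_j$ is nonnegative, and has rank one for each pair of values of the two neighbouring heights. If they differ, it is the scalar $[2]/[1]$, which is positive since $\eta<1/2$. If both equal $a$, it is a positive multiple of the projector onto
\begin{equation}\label{v}
h(a+1)^{-1/2}\,|a,a+1,a\rangle-h(a-1)^{-1/2}\,|a,a-1,a\rangle .
\end{equation}
The Yang--Baxter equation gives
\[
F_jS_j=S_{j+1}X_j(u)X_{j+1}(1+u)/\rho(u).
\]
So $F_j$ maps the range of $S_j$ into that of $S_{j+1}$. This restriction vanishes at $u=0$, because $X_j(1)X_j(-1)=\rho(1)=0$. If $\Re u=-1/2$, then $\bar u=-1-u$, and \eqref{unit} gives
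\[
F_jS_jF_j^\dagger=S_{j+1}\,\frac{X_j(u)X_{j+1}(1+u)X_{j+1}(-1-u)X_j(-u)}{\rho(u)\rho(1+u)}=S_{j+1}.
\]
Let $V(u)=S_{l+1}^{-1/2}\,U\,S_1^{1/2}$, the inverse being taken on the range. We have shown that $V$ vanishes to order $l$ at $u=0$, and that $\|V\|\le1$ on $\Re u=-1/2$.

The orthogonal complement of $\mathsf e$ in $\mathbb C^4$ is spanned by $(+,-)$, $(-,+)$ and $(+,+)-(-,-)$. Contract the index $\alpha\alpha'$ of \eqref{MU} with one of these vectors. By \eqref{v}, the vector on which $U$ then acts lies in the range of $S_1$. Hence the entries of $(1-\sP)\sM_I(u)$ have norm at most $C\|V(u)\|$.

Now take $l=N$ and $s,s''\in\mathcal P_k$. By \eqref{Me}, the kernel of $Y(u)=T(1+u)T(u)-1$ is the trace of $(1-\sP)\sM_I(u)(s'',s)$. Since $h$ is $L$-periodic, $S_1$ and $S_{l+1}$ are given by the same rank-one matrix at the two ends of the row, and the prefactor in \eqref{MU} is a similarity. The trace is therefore the matrix element of $U$ between the unit vectors spanning the two ranges, and it is also that of $V$. Separating the three values of $s''_0-s_0$, we get
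\[
Y(u)=\sum_{j\in\{-2,0,2\}}J_j'^{\,\dagger}\,V(u)\,J_j ,
\]
where the isometries $J_j$ and $J'_j$ attach these unit vectors at the beginning and at the end of a path. Thus $\|Y(u)\|\le3\|V(u)\|$.

The bounds on $\Re u=-1/2$ carry over to $\Re u=1/2$, because
\[
Y(-u)=Y(u)^t,\qquad \sM_I(-u)^{\alpha\alpha',\beta\beta'}=\big(\sM_I(u)^{\alpha'\alpha,\beta'\beta}\big)^t .
\]
By \eqref{qp}, these operators are bounded in the strip $|\Re u|\le1/2$. There, $\tan(\pi u/2)$ vanishes only at $0$, has modulus one on the boundary, and tends to modulus one at infinity. The Phragm\'en--Lindel\"of principle, applied to $Y(u)/\tan^N(\pi u/2)$ and to the entries of $(1-\sP)\sM_I(u)/\tan^l(\pi u/2)$, proves the proposition for $\eta<1/2$.

For $\eta>1/2$, keep $\tau$ fixed and substitute
\[
\eta'=1-\eta,\qquad u'=-u/w,\qquad\mu'=-\mu/w,\qquad\text{where } w=\eta'/\eta .
\]
For integer $s$ we have $\eta'(s+\mu')\equiv-\eta(s+\mu)$ modulo $1$. It follows that $\rho$ and the weights \eqref{W} are unchanged, except that the weight with $b\ne d$ changes sign. The kernel of $\sM_I$, whose normalization involves only $\rho$, is thereby multiplied by $\prod_{j=0}^{l-1}i^{\,s''_j-s_j}$. This is a conjugation by a diagonal unitary operator, and the same is true for $Y$. The estimates for $\eta'$ thus give those for $\eta$. The value $\eta=1/2$ does not occur, since $L\ge3$. \qed

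\begin{thebibliography}{99}
\bibitem{ABF} G.~E. Andrews, R.~J. Baxter and P.~J. Forrester, \emph{Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities}, J. Stat. Phys. \textbf{35} (1984), 193.
\bibitem{B73} R.~J. Baxter, \emph{Spontaneous staggered polarization of the $F$-model}, J. Stat. Phys. \textbf{9} (1973), 145.
\bibitem{Bbook} R.~J. Baxter, \emph{Exactly solved models in statistical mechanics}, Academic Press, 1982.
\bibitem{DA} L. D'Alimonte, \emph{Baxter's formulas for planar critical FK-percolation with $q>4$ and the isotropic antiferroelectric 6-vertex model}, arXiv:2612.13690.
\bibitem{D90} E. Date, M. Jimbo et al., J. Phys. A \textbf{23} (1990), L163.
\bibitem{DJMO} E. Date, M. Jimbo, T. Miwa and M. Okado, \emph{Fusion of the eight vertex SOS model}, Lett. Math. Phys. \textbf{12} (1986), 209.
\bibitem{IKMT} A.~G. Izergin, N. Kitanine, J.~M. Maillet and V. Terras, \emph{Spontaneous magnetization of the XXZ Heisenberg spin-1/2 chain}, Nucl. Phys. B \textbf{554} (1999), 679.
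\bibitem{KZ} A. Kl\"umper and J. Zittartz, Z. Phys. B \textbf{71} (1988), 495.
\bibitem{KY} A. Kuniba and T. Yajima, J. Stat. Phys. \textbf{52} (1988), 829.
\bibitem{LP} M. Lashkevich and Y. Pugai, \emph{Free field construction for correlation functions of the eight-vertex model}, Nucl. Phys. B \textbf{516} (1998), 623.
\bibitem{LT13a} D. Levy-Bencheton and V. Terras, \emph{Algebraic Bethe Ansatz approach to form factors and correlation functions of the cyclic eight-vertex solid-on-solid model}, arXiv:1212.0246.
\bibitem{LT13} D. Levy-Bencheton and V. Terras, \emph{Spontaneous staggered polarizations of the cyclic solid-on-solid model from algebraic Bethe Ansatz}, arXiv:1304.7814.
\bibitem{LT14} D. Levy-Bencheton and V. Terras, \emph{Multi-point local height probabilities of the CSOS model within the algebraic Bethe Ansatz framework}, arXiv:1311.7692.
\bibitem{LR} E.~H. Lieb and D.~W. Robinson, \emph{The finite group velocity of quantum spin systems}, Commun. Math. Phys. \textbf{28} (1972), 251.
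\bibitem{Pe} P.~A. Pearce, \emph{Transfer-matrix inversion identities for exactly solvable lattice-spin models}, Phys. Rev. Lett. \textbf{58} (1987), 1502.
\bibitem{PB} P.~A. Pearce and M.~T. Batchelor, \emph{Row transfer matrix spectra of cyclic solid-on-solid lattice models}, J. Stat. Phys. \textbf{60} (1990), 77.
\bibitem{PS} P.~A. Pearce and K.~A. Seaton, \emph{Exact solution of cyclic solid-on-solid lattice models}, Ann. Phys. \textbf{193} (1989), 326.
\bibitem{St} Yu.~G. Stroganov, Phys. Lett. A \textbf{74} (1979), 116.
\bibitem{Th} D.~J. Thouless, \emph{Quantization of particle transport}, Phys. Rev. B \textbf{27} (1983), 6083.
\bibitem{TKNN} D.~J. Thouless, M. Kohmoto, M.~P. Nightingale and M. den Nijs, \emph{Quantized Hall conductance in a two-dimensional periodic potential}, Phys. Rev. Lett. \textbf{49} (1982), 405.
\end{thebibliography}

\end{document}
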